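\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of symmetry]{A short proof of symmetry and strict monotonicity for $p$-Laplacian systems with a first order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esposito, Merch\'an and Montoro on the symmetry and monotonicity of positive solutions to cooperative $p$-Laplacian systems with first order terms. The moving plane never meets a critical point, so the theory of the degenerate linearized operator is not needed. The proof also gives strict monotonicity for all exponents $p_i>1$.
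\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions $\bu=(u_1,\ldots,u_m)\in C^1(\overline\Omega;\R^m)$ of the system
\begin{equation}\label{S}\tag{$\mathcal S$}
\begin{cases}
-\Delta_{p_i}u_i+a_i(u_i)|\n u_i|^{q_i}=f_i(\bu)&\text{in }\Omega,\\
u_i>0&\text{in }\Omega,\\
u_i=0&\text{on }\pa\Omega,
\end{cases}
\qquad i=1,\ldots,m.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain, $\Delta_pv=\dv(|\n v|^{p-2}\n v)$, $p_i>1$ and $q_i\ge\max\{1,p_i-1\}$. We show that $\bu$ inherits the symmetry of $\Omega$, using the moving planes of Alexandrov \cite{A} and Serrin \cite{Se} in the form developed by Gidas, Ni and Nirenberg \cite{GNN} and by Berestycki and Nirenberg \cite{BN}. Troy \cite{Tr} extended this method to cooperative semilinear systems.

For the $p$-Laplacian, the obstacle is the set where the gradient vanishes. Damascelli \cite{Da} and Damascelli and Pacella \cite{DP} dealt with it for a single equation with $1<p<2$. For positive nonlinearities, Damascelli and Sciunzi proved symmetry for all $p>1$ in \cite{DS1}, and strict monotonicity for $p>(2N+2)/(N+2)$ in \cite{DS2}, by working in Sobolev spaces with the weight $|\n u|^{p-2}$. Their approach was carried over to systems (see \cite{MSS}) and to first order terms \cite{MMS,M}. On this basis Esposito, Merch\'an and Montoro \cite{EMM} proved the symmetry theorem for \eqref{S}; singular solutions are treated in \cite{BEMV}. Recently Le \cite{Le} lowered the threshold of \cite{DS2} to $p>3/2$ by means of Morrey estimates and a trace inequality. He also observed that for $p\le 3/2$ the weight need not be locally integrable.

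The proof in \cite{EMM} uses weighted estimates for second derivatives, the summability of negative powers of $|\n u_i|$, a weighted Poincar\'e--Sobolev inequality, and two Harnack inequalities for degenerate operators. It also needs a separate argument to exclude regions of local symmetry. The proof below uses none of these.

As in \cite{EMM}, the data are subject to the following hypotheses.
\begin{itemize}
\item[$(hp^*)$]
\begin{itemize}
\item[$(i)$] Each $a_i:\R\to\R$ is locally Lipschitz continuous.
\item[$(ii)$] Each $f_i$ belongs to $C^1([0,\infty)^m)$, is positive in $(0,\infty)^m$, and satisfies the cooperativity condition
\begin{equation}\label{coop}
\frac{\pa f_i}{\pa t_k}(t_1,\ldots,t_m)\ge0\qquad\text{for }k\ne i.
\end{equation}
\end{itemize}
\end{itemize}

\begin{theorem}\label{main}
Let $(hp^*)$ hold, and let $\Omega$ be convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Then every solution $\bu\in C^1(\overline\Omega;\R^m)$ of \eqref{S} satisfies, for $i=1,\ldots,m$,
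\[
u_i(x_1,x_2,\ldots,x_N)=u_i(-x_1,x_2,\ldots,x_N)\quad\text{in }\Omega
\]
and
\begin{equation}\label{strict}
\frac{\pa u_i}{\pa x_1}>0\quad\text{in }\Omega\cap\{x_1<0\}.
\end{equation}
If $\Omega$ is a ball, then each $u_i$ is radial and $\pa u_i/\pa r<0$ for $r\neq0$.
\end{theorem}

This contains \cite[Theorem 1.1]{EMM}, where $q_i=\max\{1,p_i-1\}$ and \eqref{strict} is obtained when all $p_i>(2N+2)/(N+2)$. For $p\le3/2$ and general $\Omega$, we have not found \eqref{strict} in the literature even for the equation $-\Delta_pu=f(u)$.

The idea is to move the plane only as long as the cap behind it contains no critical point. In such a cap the classical strong maximum principle applies, so the one thing to exclude is a first critical point on the plane itself. Tilting the plane slightly shows that near such a point
\[
|\n u_i|\le K\,\pa u_i/\pa x_1
\]
for some constant $K$. Under this condition $(\pa u_i/\pa x_1)^{p_i-1}$ is, up to a positive factor, a supersolution of a \emph{uniformly} elliptic equation, and therefore it cannot vanish.

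Several of the devices are borrowed. Comparison in sets of small measure is from \cite{BN}, and comparison where the gradient is small is due, for $p<2$, to \cite{Da}. We obtain the latter for all $p$ from the usual vector field proof of Hardy's inequality (see \cite{Mi}); the use of a positive source to control the critical set goes back to \cite{DS1}. Tilted planes were used in \cite{DP} to exclude local symmetry. The passage to a power of the gradient recalls Uhlenbeck's argument \cite{U}, and the link between monotonicity in a cone and nondegeneracy of the gradient is familiar for $p$-harmonic functions \cite{LN}.

Section \ref{prel} lists the classical facts we need and proves two propositions. Theorem \ref{main} is deduced from them in Section \ref{sec:main}.

\section{Preliminaries}\label{prel}

From now on $(hp^*)$ holds and a solution $\bu$ is fixed. The letters $c,C$ stand for positive constants that may depend on $\bu$ and on the data. We write $\mathcal L$ for Lebesgue measure, $\|\cdot\|$ for the $L^2$ norm and $\pa_1$ for $\pa/\pa x_1$, and we set
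\[
Z_i=\{x\in\Omega:\n u_i(x)=0\}.
\]
We shall use the elementary inequality (see \cite{Da})
\begin{equation}\label{vec}
(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,
\end{equation}
and the notation
\[
A_p(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad \xi\neq0,
\]
for the Jacobian matrix of $\xi\mapsto|\xi|^{p-2}\xi$. Its eigenvalues are $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$.

The next two theorems are classical.

\begin{theorem}\label{reg}
Let $p>1$ and let $v\in C^1(\overline\Omega)$ be a weak solution of $-\Delta_pv=g$ in $\Omega$, with $g$ bounded.
\begin{enumerate}
\item \emph{(\cite{DiB,To} and Schauder theory \cite{GT}.)} We have $v\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$. If $g$ is locally H\"older continuous, then $v$ is of class $C^2$ in $\Omega\cap\{\n v\ne0\}$.
\item \emph{(Hopf's lemma, \cite[Theorem 5.5.1]{PS}.)} If $v>0$ and $g\ge-C|\n v|^{p-1}$ in $\Omega$, and $v=0$ on $\pa\Omega$, then $\n v\ne0$ on $\pa\Omega$.
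\end{enumerate}
\end{theorem}

Both parts apply to $u_i$, the second because $f_i(\bu)>0$, $q_i\ge p_i-1$ and $\n u_i$ is bounded. Thus
\begin{equation}\label{Z}
u_i\in C^2(\Omega\setminus Z_i),\qquad \n u_i\ne0\text{ on }\pa\Omega,\qquad Z_i\text{ is compact}.
\end{equation}

\begin{theorem}\label{lin}
Let $B$ be a ball with center $y$, and let $M$ be a measurable field of symmetric matrices on $B$ whose eigenvalues lie between two positive constants.
\begin{enumerate}
\item \emph{(\cite[Lemma 3.4 and Theorem 3.5]{GT}.)} Let $U$ be either $B$ or the half-ball $B\cap\{x_1<y_1\}$. Suppose that $w\in C^2(B)$ satisfies $w\ge0$ and $\tr(MD^2w)\le C(w+|\n w|)$ in $U$. If $w(y)=0$ and $\n w(y)=0$, then $w\equiv0$ in $U$.
\item \emph{(\cite[Theorem 8.18]{GT}.)} Suppose that $w\in C(B)\cap W^{1,2}_{\rm loc}(B)$ satisfies $w\ge0$ and, weakly, $\dv(M\n w)\le C(w+|\n w|)$ in $B$. Then either $w>0$ in $B$ or $w\equiv0$.
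\end{enumerate}
\end{theorem}

These are statements about linear operators with bounded coefficients, since $|\n w|=e\cdot\n w$ for a measurable field $e$ with $|e|\le1$.

Our first proposition is a weak comparison principle.

\begin{proposition}\label{comp}
For every $\kappa>0$ there is $\delta>0$ with the following property. Let $R$ be the reflection in a hyperplane, let $\tu_i=u_i\circ R$, and let $U\subset\Omega\cap R(\Omega)$ be an open set such that $u_i\le\tu_i$ on $\pa U$ for all $i$. Suppose that each of the sets $P_i=\{x\in U:u_i(x)>\tu_i(x)\}$ satisfies one of the conditions
\begin{itemize}
\item[(a)] $\mathcal L(P_i)\le\delta$, and $|\n u_i|\ge\kappa$ in $P_i$;
\item[(b)] $|\n u_i|+|\n\tu_i|\le\delta$ and $f_i(\bu)\ge\kappa$ in $P_i$.
\end{itemize}
Then $u_i\le\tu_i$ in $U$ for all $i$.
\end{proposition}

\begin{proof}
The constants below do not depend on $R$, $U$ or $\delta$. The function $\tilde\bu=\bu\circ R$ solves the same equations as $\bu$ in $U$. Let $w_i=(u_i-\tu_i)^+$ in $U$ and $w_i=0$ elsewhere. This function is Lipschitz, and both $w_i$ and $w_i^2$ are admissible test functions. Put
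\[
\sigma_i=|\n u_i|+|\n\tu_i|,\qquad E_i=\int_{P_i}\sigma_i^{p_i-2}|\n w_i|^2\,dx,
\]
the integrand being zero where $\sigma_i=0$. Since $q_i\ge\max\{1,p_i/2\}$ and $\sigma_i$ is bounded, in $P_i$ we have
\[
\big|a_i(u_i)|\n u_i|^{q_i}-a_i(\tu_i)|\n\tu_i|^{q_i}\big|
\le Cw_i+C\sigma_i^{q_i-1}|\n w_i|\le Cw_i+C\sigma_i^{\frac{p_i-2}2}|\n w_i|.
\]
By \eqref{coop} and the mean value theorem, $f_i(\bu)-f_i(\tilde\bu)\le C\sum_kw_k$ in $P_i$. We test the equations for $u_i$ and $\tu_i$ with $w_i$ and subtract. In view of \eqref{vec}, this gives $cE_i\le CE_i^{1/2}\|w_i\|+C\sum_k\|w_k\|^2$, and so
\begin{equation}\label{energy}
E_i\le C\sum_{k=1}^m\|w_k\|^2.
\end{equation}

In case (a) we have $\kappa\le\sigma_i\le C$ in $P_i$, and the ordinary Poincar\'e inequality yields
\[
\|w_i\|^2\le C\,\mathcal L(P_i)^{2/N}\|\n w_i\|^2\le C\delta^{2/N}E_i.
\]
In case (b), if $\delta$ is small, then $-\Delta_{p_i}u_i\ge\kappa/2$ in $P_i$. Testing with $w_i^2$, we find
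\[
\frac\kappa2\|w_i\|^2\le2\int_{P_i}w_i\,\sigma_i^{p_i-1}|\n w_i|\,dx\le2\delta^{p_i/2}\|w_i\|E_i^{1/2},
\]
whence $\|w_i\|^2\le C\delta^{p_i}E_i$. For small $\delta$ these bounds and \eqref{energy} give $\sum_i\|w_i\|^2\le\frac12\sum_i\|w_i\|^2$. Hence every $w_i$ vanishes.
\end{proof}

The second proposition says that monotonicity in a cone of directions excludes critical points. The Sobolev regularity in the middle of its proof is known in greater generality \cite{DS1,Lou}, but here it can be checked directly.

\begin{proposition}\label{cone}
Let $B\subset\subset\Omega$ be a ball, and suppose that for some $K\ge1$
\begin{equation}\label{eq:cone}
|\n u_k|\le K\,\pa_1u_k\quad\text{in }B,\qquad k=1,\ldots,m.
\end{equation}
Then $Z_i\cap B=\emptyset$ for every $i$.
\end{proposition}

\begin{proof}
Fix $i$ and write $p=p_i$, $q=q_i$. As $f_i(\bu)>0$ on $\overline B$, there is $\gamma>0$ such that $\gamma f_i(\bu)+\frac{\pa f_i}{\pa t_i}(\bu)\ge0$ in $B$. By \eqref{coop} and \eqref{eq:cone}, the function $h=e^{\gamma u_i}f_i(\bu)$ then satisfies $\pa_1h\ge0$ in $B$. Define
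\[
v=\frac{p-1}{\gamma}\,e^{\gamma u_i/(p-1)},\qquad
V=|\n v|^{p-2}\n v=e^{\gamma u_i}|\n u_i|^{p-2}\n u_i,\qquad
W=(\pa_1v)^{p-1}.
\]
Then $|\n v|\le K\pa_1v$ and $W\le|V|\le K^{p-1}W$ in $B$. The equation for $u_i$ becomes
\begin{equation}\label{eqV}
-\dv V=h-b,\qquad b=\alpha(u_i)|V|^{\frac q{p-1}}+\beta(u_i)|V|^{\frac p{p-1}},
\end{equation}
where $\alpha(t)=a_i(t)e^{\gamma t(1-q/(p-1))}$ and $\beta(t)=\gamma e^{-\gamma t/(p-1)}$ are locally Lipschitz.

In the open set $G=B\setminus Z_i=\{x\in B:W(x)>0\}$, both $V$ and $W$ are of class $C^1$ by \eqref{Z}, and the chain rule gives
\begin{equation}\label{key}
\pa_1V=M\n W,\qquad M=\frac{A_p(\n v)}{(p-1)(\pa_1v)^{p-2}}.
\end{equation}
Since $1\le|\n v|/\pa_1v\le K$, the eigenvalues of $M$ lie between two positive constants. We put $M=I$ in $B\setminus G$. Testing \eqref{eqV} with $\pa_1\varphi$ and using \eqref{key}, we obtain
\begin{equation}\label{eqW}
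\int_BM\n W\cdot\n\varphi\,dx=-\int_B(h-b)\,\pa_1\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(G)$, and by density for all Lipschitz $\varphi$ with compact support in $G$.

We now extend \eqref{eqW} across $Z_i$. Let $W_\e=(W-\e)^+$ and $\eta\in C_c^\infty(B)$, $0\le\eta\le1$. The functions $W$, $h$ and $b$ are bounded, so the choice $\varphi=\eta^2W_\e$ gives
\[
\|\eta\n W_\e\|^2\le C_\eta\|\eta\n W_\e\|+C_\eta,
\]
with $C_\eta$ independent of $\e$. Letting $\e\to0$, we see that $W\in W^{1,2}_{\rm loc}(B)$; in particular $\n W=0$ a.e.\ in $\{W=0\}$. Next, let $\chi_\e=\min\{1,W_\e/\e\}$. Then $\chi_\e V\to V$ uniformly, and
\[
\pa_1(\chi_\e V)=\chi_\e M\n W+\e^{-1}\mathbf 1_{\{\e<W<2\e\}}\,V\,\pa_1W .
\]
The last term is bounded by $2K^{p-1}|\n W|\mathbf 1_{\{\e<W<2\e\}}$, so it tends to zero in $L^2_{\rm loc}(B)$. Hence $\pa_1V=M\n W$ in the sense of distributions in all of $B$. Consequently \eqref{eqW} holds for every $\varphi\in C_c^\infty(B)$.

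It also follows that $V$ is locally absolutely continuous on almost every segment of $B$ parallel to the $x_1$-axis. The exponents of $|V|$ in \eqref{eqV} are at least $1$, so the same is true of $b$, and
\[
|\pa_1b|\le C(|V|+|\pa_1V|)\le C(W+|\n W|).
\]
Therefore \eqref{eqW} says that, weakly in $B$,
\[
\dv(M\n W)=\pa_1b-\pa_1h\le C(W+|\n W|).
\]
By Theorem \ref{lin}(2), either $W>0$ in $B$ or $W\equiv0$. In the latter case $V\equiv0$, and \eqref{eqV} gives $h\equiv0$, contrary to $f_i(\bu)>0$. Thus $G=B$.
\end{proof}

\section{Symmetry and strict monotonicity for \eqref{S}: Proof of Theorem \ref{main}}\label{sec:main}

Let $\Omega$ be as in Theorem \ref{main} and let $\lambda_0=\inf_{x\in\Omega}x_1$. For $\lambda\in(\lambda_0,0]$ we write
\[
T_\lambda=\{x_1=\lambda\},\qquad \Omega_\lambda=\Omega\cap\{x_1<\lambda\},
\]
\[
R_\lambda(x)=(2\lambda-x_1,x_2,\ldots,x_N),\qquad u_{i,\lambda}=u_i\circ R_\lambda.
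\]
If a line parallel to the $x_1$-axis meets $\Omega$, it does so in an interval $-\ell<x_1<\ell$. Hence $R_\lambda$ maps $\Omega\cap\{x_1\le\lambda\}$ into $\Omega$, and $u_i\le u_{i,\lambda}$ on $\pa\Omega_\lambda$. Moreover, if $-\ell<\lambda<0$, then $R_\lambda$ maps the left endpoint of the interval into $\Omega$. Finally, let
\[
\Lambda=\big\{\lambda\in(\lambda_0,0):\ u_i\le u_{i,\lambda}\text{ and }\n u_i\ne0\text{ in }\Omega_\lambda\text{ for all }i\big\}.
\]

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Lambda$ is closed in $(\lambda_0,0)$, because if $\lambda_n\to\lambda$, then each point of $\Omega_\lambda$ lies in $\Omega_{\lambda_n}$ for large $n$. It is also nonempty. Indeed, by \eqref{Z} there is $\kappa>0$ such that $|\n u_i|\ge\kappa$ in $\Omega_\lambda$ for all $\lambda$ near $\lambda_0$, and $\mathcal L(\Omega_\lambda)\to0$ as $\lambda\to\lambda_0$. So Proposition \ref{comp}(a) applies with $U=\Omega_\lambda$. We now fix $\lambda\in\Lambda$ and show, in three steps, that $\lambda$ is an interior point of $\Lambda$.

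\medskip
\noindent{\sc Step 1.} \emph{For every $i$,}
\begin{equation}\label{step1}
u_i<u_{i,\lambda}\ \text{ in }\Omega_\lambda,\qquad \pa_1u_i>0\ \text{ on }(\Omega\cap T_\lambda)\setminus Z_i.
\end{equation}

Let $w=u_{i,\lambda}-u_i$. Suppose that $w$ and $\n w$ both vanish at a point $y\in\Omega\setminus Z_i$ with $y_1\le\lambda$. In a small ball $B$ centered at $y$, the functions $u_i$ and $u_{i,\lambda}$ have gradients close to $\n u_i(y)\ne0$ and, by \eqref{Z}, bounded continuous second derivatives. In $B\cap\Omega_\lambda$ we have $u_k\le u_{k,\lambda}$ for all $k$, so \eqref{coop} gives $f_i(\bu)-f_i(\bu\circ R_\lambda)\le Cw$. Using the two equations, we obtain in $B\cap\Omega_\lambda$
\begin{align*}
\tr\big(A_{p_i}(\n u_i)D^2w\big)
&=\Delta_{p_i}u_{i,\lambda}-\Delta_{p_i}u_i+\tr\big([A_{p_i}(\n u_i)-A_{p_i}(\n u_{i,\lambda})]D^2u_{i,\lambda}\big)\\
&\le C(w+|\n w|).
\end{align*}
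By Theorem \ref{lin}(1), $w\equiv0$ in $B\cap\Omega_\lambda$.

This applies at every zero of $w$ in $\Omega_\lambda$, since such a point is a minimum of $w$ and does not belong to $Z_i$. The zero set of $w$ is therefore open and closed in $\Omega_\lambda$. If it were nonempty, it would contain a segment parallel to the $x_1$-axis with left endpoint $z\in\pa\Omega$. But $w(z)=u_i(R_\lambda(z))>0$. Hence $w>0$ in $\Omega_\lambda$.

On $\Omega\cap T_\lambda$ we have $w=0$ and $\n w=-2(\pa_1u_i)e_1$, so $\pa_1u_i\ge0$ there. Equality at a point outside $Z_i$ would, by the argument above, force $w$ to vanish somewhere in $\Omega_\lambda$. This proves \eqref{step1}.

\medskip
\noindent{\sc Step 2.} \emph{For every $i$, the set $Z_i\cap T_\lambda$ is empty.}

Choose an open set $D\subset\subset\Omega$ containing all the $Z_k$. For a unit vector $\nu$ and $t\in\R$, let
\[
R_t^\nu(x)=x+2(t-x\cdot\nu)\nu,\qquad D_t^\nu=D\cap\{x\cdot\nu<t\}.
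\]
The reflection $R_\lambda$ maps the compact set $\overline D\cap\{x_1\le\lambda\}$ into $\Omega$. Hence $R^\nu_t$ maps $\overline{D_t^\nu}$ into $\Omega$ when $(\nu,t)$ is near $(e_1,\lambda)$. We claim that, for $(\nu,t)$ close enough to $(e_1,\lambda)$,
\begin{equation}\label{tilt}
u_k\le u_k\circ R_t^\nu\quad\text{in }D_t^\nu,\qquad k=1,\ldots,m.
\end{equation}

Let $F_k(\nu,t)$ be the set of points of $\overline{D_t^\nu}$ at which $u_k>u_k\circ R_t^\nu$. Suppose that $(\nu_n,t_n)\to(e_1,\lambda)$, $x^n\in F_k(\nu_n,t_n)$ and $x^n\to y$. Then $y\in\Omega$, $y_1\le\lambda$ and $u_k(y)\ge u_{k,\lambda}(y)$, so $y\in T_\lambda$ by \eqref{step1}. Thus the reflected points $R_{t_n}^{\nu_n}(x^n)$ also tend to $y$. They differ from $x^n$ by a positive multiple of $\nu_n$, and the mean value theorem gives $\pa_1u_k(y)\le0$. By \eqref{step1} again, $y\in Z_k$.

It follows by compactness that $F_k(\nu,t)$ and its reflection lie in any prescribed neighborhood of $Z_k$ once $(\nu,t)$ is close to $(e_1,\lambda)$. In particular $F_k(\nu,t)$ does not meet $\pa D$. It does not meet the hyperplane $\{x\cdot\nu=t\}$ either, so $u_k\le u_k\circ R_t^\nu$ on $\pa D_t^\nu$. Furthermore, $|\n u_k|+|\n(u_k\circ R_t^\nu)|$ is as small as we wish on $F_k(\nu,t)$. Proposition \ref{comp}(b), with $U=D_t^\nu$ and $\kappa=\min_k\min_{\overline D}f_k(\bu)>0$, now yields \eqref{tilt}.

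Suppose that $y\in Z_i\cap T_\lambda$. If $x\in D$ is near $y$ and $\nu$ is near $e_1$, then $t=x\cdot\nu$ is near $\lambda$. By \eqref{tilt}, $u_k(x-s\nu)\le u_k(x+s\nu)$ for small $s>0$, and so $\nu\cdot\n u_k(x)\ge0$. Hence there are a ball $B\subset D$ centered at $y$ and a number $\e\in(0,1)$ such that
\[
(e_1+\xi)\cdot\n u_k\ge0\quad\text{in }B\qquad\text{for all }|\xi|\le\e\text{ and all }k.
\]
This means that $\e|\n u_k|\le\pa_1u_k$ in $B$. Proposition \ref{cone} gives $y\notin Z_i$, a contradiction.

\medskip
\noindent{\sc Step 3.} \emph{Every $t$ near $\lambda$ belongs to $\Lambda$.}

By Step 2 and \eqref{Z}, no $\n u_i$ vanishes on the compact set $\overline\Omega\cap\{x_1\le\lambda\}$. So there is $\kappa>0$ such that $|\n u_i|\ge\kappa$ in $\Omega_t$ for all $i$ and all $t$ near $\lambda$. By \eqref{step1}, each point outside $T_\lambda$ lies outside the set $\{x\in\Omega_t:u_i(x)>u_{i,t}(x)\}$ when $t$ is close enough to $\lambda$. By dominated convergence, the measure of this set tends to zero as $t\to\lambda$. Proposition \ref{comp}(a), with $U=\Omega_t$, shows that $t\in\Lambda$.

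\medskip
Being nonempty, open and closed in $(\lambda_0,0)$, the set $\Lambda$ is the whole interval. Steps 1 and 2 then give $\pa_1u_i>0$ on $\Omega\cap T_\lambda$ for every $\lambda\in(\lambda_0,0)$, which is \eqref{strict}. Letting $\lambda\to0$, we get $u_i\le u_{i,0}$ in $\Omega_0$. The same argument applied to the solution $\bu\circ R_0$ gives the opposite inequality, so $u_i$ is even in $x_1$.

If $\Omega$ is a ball, the result applies to every hyperplane through its center. Hence each $u_i$ is radial, and \eqref{strict} reads $\pa u_i/\pa r<0$ for $r\ne0$.
\end{proof}

\end{document}
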